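\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Question}{Question}
\newtheorem{Claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\RCA}{{\sf RCA}_0}
\newcommand{\WKL}{{\sf WKL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Brouwer invariance theorems for H\"older and Lipschitz maps in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kihara showed that invariance of domain and invariance of dimension are equivalent to weak K\"onig's lemma over $\RCA$, using maps that come with no modulus of uniform continuity. We determine the H\"older exponents for which these equivalences persist. If weak K\"onig's lemma fails, then for every $\alpha<1$, every Polish space has an $\alpha$-H\"older topological embedding into $\R^4$. Hence invariance of dimension for $\alpha$-H\"older maps is still equivalent to weak K\"onig's lemma. The range of $\alpha$ is optimal: $\RCA$ proves invariance of dimension for Lipschitz injections. Invariance of domain, in contrast, implies weak K\"onig's lemma even for Lipschitz maps of the plane.
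\end{abstract}

\section{Introduction}

How wild must a map be in order to violate invariance of dimension in computable mathematics? Answering a question of Stillwell \cite{Stillwell}, Kihara \cite[Theorem 1.1]{Kihara} proved that, over $\RCA$, weak K\"onig's lemma ($\WKL$) is equivalent to invariance of domain. He proved the same for the nonexistence of a continuous injection, or of a topological embedding, of $\R^m$ into $\R^n$ for $m>n$. His embedding of $\R^4$ into $\R^3$ under $\neg\WKL$ is built from Orevkov's retraction of the square onto its boundary \cite{Orevkov63}. That retraction has no modulus of uniform continuity, and the construction gives none for the embedding.

For the fixed point theorem, which is also equivalent to $\WKL$ \cite{ShiojiTanaka}, moduli make no difference; see Baigger \cite{Baigger} and Kawai \cite{Kawai}. For the invariance theorems one might expect them to matter, since constructive versions under uniform continuity hypotheses are discussed by Orevkov \cite{OrevkovHomeo} and Beeson \cite[Section I.19]{Beeson}. We show that a modulus for the map alone does not help, even when it is almost linear.

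\begin{Theorem}\label{thm:main}
Let $0<\alpha<1$. The following are equivalent over $\RCA$:
\begin{enumerate}
\item Weak K\"onig's lemma.
\item If $U\subseteq\R^2$ is open and $f\colon U\to\R^2$ is a Lipschitz injection, then $f[U]$ is open.
\item For all $m>n$, there is no $\alpha$-H\"older injection from $\R^m$ into $\R^n$.
\item For some $m>n\geq4$, there is no $\alpha$-H\"older topological embedding of $\R^m$ into $\R^n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Kihara's theorem, (1) implies (2) and (3). Clearly (3) implies (4). The implication (4)$\Rightarrow$(1) is proved in Section \ref{sec:embed}.

For (2)$\Rightarrow$(1), let $T$ be an infinite binary tree with no path. Let $C_k\subseteq[0,1]$ be the union of those closed intervals at stage $k$ of the middle-thirds construction that are indexed by nodes of $T$. The Lipschitz function $\rho(x)=\sum_k2^{-k-1}\min\{1,\dist(x,C_k)\}$ is positive everywhere, and is at most $2^{-k-1}$ on $C_k$. Using the maximum norm, put $f(z)=\rho(z_1/|z|)z$ and $f(0)=0$. This is a Lipschitz injection. The image of $(-1,1)^2$ contains $0$ but omits $2^{-k}(c,1)$ for $c\in C_k$, so it is not open.
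\end{proof}

Our second result shows that the range of exponents cannot be enlarged, and that the number $4$ cannot be replaced by $2$.

\begin{Theorem}[$\RCA$]\label{thm:positive}\leavevmode
\begin{enumerate}
\item[(a)] If $m>n$, there is no Lipschitz injection from $[0,1]^m$ into $\R^n$.
\item[(b)] No injection from $[0,1]^3$ into $\R^2$ has a modulus of uniform continuity.
\end{enumerate}
\end{Theorem}

Apply these theorems in the $\omega$-model of computable sets. For every $m$ and $\alpha<1$, some computable $\alpha$-H\"older map $\R^m\to\R^4$, defined at \emph{all} real points, is injective on the computable points. On the other hand, a computable Lipschitz map into a lower dimension always identifies two computable points. A classical relative is due to Bestvina and Walsh \cite{BestvinaWalsh}, who constructed proper maps $\R^m\to\R^n$, for $m>n\geq2$, that are one-to-one over the image of a dense set.

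Here is the plan for (4)$\Rightarrow$(1). We perturb a map into $\R^4$ infinitely often, always keeping its image in a locally finite two-dimensional cubical complex. Each perturbation lifts the image off the current complex, in opposite directions on two prescribed closed sets. Moving a two-dimensional piece would sweep out three dimensions, so we vary the lift only where the map is one-dimensional. The required one-dimensional approximations come from the familiar fact that Peano's curve \cite{Peano} runs between two trees, as in the mating of trees \cite{DMS}. Peano's curve has H\"older exponent only $1/2$. To approach $1$, we compose it with a function that is very flat on a family of fractal walls. This idea goes back to Whitney \cite{Whitney}; compare also Kaufman \cite{Kaufman}.

For H\"older maps, the two theorems leave one target dimension undecided.

\begin{Question}
Let $\alpha<1$. Does $\RCA$ prove that there is no $\alpha$-H\"older injection, or no $\alpha$-H\"older topological embedding, of $\R^4$ into $\R^3$?
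\end{Question}

\subsection{Preliminaries}

Polish spaces and continuous functions are coded as in Simpson \cite[Chapter II]{Simpson}. As in \cite{Kihara}, a topological embedding $f$ comes with a code for a partial continuous $g$ such that $g(f(x))=x$ for all $x$. The H\"older condition $d(f(x),f(x'))\leq C\,d(x,x')^\alpha$ is imposed on $f$ only.

We use the maximum norm and write
\[
\I=[0,1],\qquad \Lambda_j=3^{-j}\Z,\qquad \|x\|=\dist(x,\Z),\qquad \langle x\rangle=\max\{0,\min\{1,x\}\}.
\]
A scalar subtracted from a vector is subtracted from each coordinate.

We say that $\Lip h\leq L$ at $x$ if $|h(x')-h(x)|\leq L|x'-x|$ for all $x'$ near $x$. If this holds at every point of a segment, then $\RCA$ proves that $h$ is $L$-Lipschitz on the segment. Indeed, repeated bisection of a counterexample would give a point at which it fails. Iterated compositions of functions with given moduli are formed by primitive recursion. Our inductions are on Boolean combinations of $\Sigma^0_1$ formulas, and so are available by bounded $\Sigma^0_1$ comprehension.

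\section{Proof of (4)$\Rightarrow$(1)}\label{sec:embed}

Fix an infinite binary tree $T$ with no path. Since $\R^4\subseteq\R^n$ for $n\geq 4$, it suffices to prove the following.

\begin{Theorem}[$\RCA+\neg\WKL$]\label{thm:embed}
For every Polish space $X$ and every rational $\alpha\in(0,1)$, there is a topological embedding $f\colon X\to\R^4$ such that $|f(x)-f(x')|\leq\min\{1,d(x,x')\}^\alpha$.
\end{Theorem}

Below, $M=3^b$ is a parameter, with $b\geq1$ an integer. The notation $\lesssim$ hides an explicit constant depending at most on $M$.

\subsection{The two sides of Peano's curve}

Let $\Gamma_k$ be the grid of points of $\I^2$ having a coordinate in $\Lambda_k$. Let $A_0,B_0\colon\I\to\partial\I^2$ be the constant speed paths from $(0,0)$ to $(1,1)$ through $(0,1)$ and $(1,0)$, respectively.

\begin{Lemma}[$\RCA$]\label{lem:peano}
There are maps $A^k,B^k\colon\I\times[-1,2]\to\Gamma_k$, in the variables $(s,\tau)$, such that:
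\begin{enumerate}
\item $A^k=A_0(s)$ for $\tau\leq0$, and $B^k=B_0(s)$ for $\tau\geq1$. Both maps equal $(0,0)$ for $s=0$ and $(1,1)$ for $s=1$.
\item Their Lipschitz constants are $\lesssim3^k$ in $s$ and $\lesssim1$ in $\tau$.
\item For $j\geq k$ we have $|A^j-A^k|,|B^j-B^k|\lesssim3^{-k}$. For $1/3\leq\tau\leq2/3$ we have $|A^k-B^k|\leq3^{-k}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $ij$ for the point $(i/3,j/3)$. Peano's construction replaces the diagonal of $\I^2$ by the nine diagonals
\[
00,\ 11,\ 02,\ 13,\ 22,\ 11,\ 20,\ 31,\ 22,\ 33.
\]
It repeats this on each diagonal, using scaled copies reflected in the coordinate directions. Stage $k$ consists of $9^k$ diagonals, each traversed in time $9^{-k}$. In units of $3^{-k}$, the two coordinates of each vertex have the same parity. Obtain $A_k$ by replacing each diagonal with the two sides of its square that pass through the corner of type (even, odd). Obtain $B_k$ using the other corner. Then $|A_k-B_k|\leq3^{-k}$, and
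\begin{align*}
A_1&:00,01,11,01,02,03,13,23,22,21,11,21,20,21,31,21,22,23,33,\\
B_1&:00,10,11,12,02,12,13,12,22,12,11,10,20,30,31,32,22,32,33.
\end{align*}
Cancelling backtracks gives Lipschitz homotopies in $\Gamma_1$, with endpoints fixed, from $A_0$ to $A_1$ and from $B_0$ to $B_1$.

On each of the $9^k$ time intervals, the pair $(A_k,A_{k+1})$ is a copy of $(A_0,A_1)$ or $(B_0,B_1)$. So there is a homotopy from $A_k$ to $A_{k+1}$ in $\Gamma_{k+1}$, with Lipschitz constants $\lesssim3^k$ in $s$ and $\lesssim3^{-k}$ in the homotopy parameter. Run it during $[\tau_k,\tau_{k+1}]$, where $\tau_k=(1-3^{-k})/3$, and stay at $A_0$ for $\tau\leq0$. This defines $A(s,\tau)$ for $\tau<1/3$. Define $B(s,\tau)$ likewise, and put
\[
A^k(s,\tau)=A(s,\min\{\tau,\tau_k\}),\qquad B^k(s,\tau)=B(s,\min\{1-\tau,\tau_k\}).\qedhere
\]
\end{proof}

\subsection{Fractal walls}

The next lemma is our only use of $T$. It assigns to each point a finite \emph{level} $\ell$. Below level $k+1$, it provides a map into a fine grid, together with locally constant approximations to eighteen real parameters.

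\begin{Lemma}[$\RCA+\neg\WKL$]\label{lem:walls}
There is an absolute constant $G\geq1$ with the following property. For each $M=3^b$, one can effectively find continuous maps
\[
\ell\colon\I^2\times\R^{18}\to[0,\infty),\qquad g_k^*\colon\I^2\times\R^{18}\to\I^2,\qquad g_k\colon\{\ell<k+1\}\to\Gamma_{bk},
\]
and locally constant maps $a_k\colon\{\ell<k+1\}\to\mathbb{Q}^{18}$, such that, wherever the terms are defined:
\begin{enumerate}
\item $|a_k(x,u)-u|\leq3^{-7}$.
\item For $x\in\partial\I^2$, we have $g_k(x,u)=g_k^*(x,u)=x$, and $\ell$ and $a_k$ depend only on $u$.
\item $|g_j-g_k^*|\lesssim M^{-k}$ for $j\geq k$.
\item $\Lip g_k,\Lip g_k^*\lesssim G^k$ where $\ell\geq k-1$, and $\Lip\ell\lesssim(GM)^k$ where $\ell\leq k+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identify $S=[1/3,2/3]^2$ with $[-1,2]\times\I$ by increasing affine coordinates $(\tau,s)$. Extend $\tau$ and $s$ to piecewise linear functions on $\I^2$ that vanish on $\partial\I^2$, with $0\leq s\leq1$.

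\emph{A flat parameter.} Put $\theta=1/(8\cdot19)$ and $Q=6/\theta$. For $v\in\R^{19}$ let
\[
\varphi(v)=\max\{0,\min_i\|v_i\|-\theta\},\qquad
W(t,v)=\frac{\int_0^t\varphi(v-2\|r\|)\,dr}{\int_0^1\varphi(v-2\|r\|)\,dr}.
\]
The denominator equals $\int_0^1\varphi(v-r)\,dr\geq\theta(1-19\cdot4\theta)=\theta/2$. The function $W$ is nondecreasing in $t$, fixes integer $t$, and satisfies $W(t+1,v)=W(t,v)+1$. Hence $|W(t,v)-t|\leq1$, and $W$ is $c$-Lipschitz for an absolute constant $c$. Moreover, $W$ is locally independent of $t$ wherever some coordinate of $v-2\|t\|$ is at distance less than $\theta$ from $\Z$.

Starting from $s_0=s$ and $u_0=4\cdot3^7(u,\tau)\in\R^{19}$, define
\[
w_k=u_k-2\|M^{2k}s_k\|,\qquad u_{k+1}=Qw_k,\qquad s_{k+1}=M^{-2k}W(M^{2k}s_k,u_k).
\]
Then $s_k\in\I$, and $s_k=s$ where $s\in\{0,1\}$. Also $|s_j-s_k|\leq2M^{-2k}$ for $j\geq k$, and $|Q^{-k}w_k-u_0|\leq2$.

\emph{The level.} Let $D_k$ be the set of integers whose residue modulo $Q^k$, written with $k$ digits in base $Q$, is a node of $T$. It is nonempty because $T$ is infinite. Put
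\[
\chi_k=\Big\langle2-\frac2\theta\min_i\dist(w_{k,i},D_k)\Big\rangle,\qquad\ell=\sum_{k\geq0}\chi_k.
\]
Suppose $|w_{k+1,i}-n'|<\theta$ with $n'\in D_{k+1}$. Then $n'\in\{Qn,Qn+1\}$ for some $n\in D_k$, and $|w_{k,i}-n|<3/Q=\theta/2$. In particular, $\chi_{k+1}>0$ implies $\chi_k=1$. If all $\chi_k$ were positive at some point, then a single $i$ would satisfy $\dist(w_{k,i},D_k)<\theta$ for all $k$. The last digits of the integers nearest to $w_{1,i},w_{2,i},\dots$ would then form a path through $T$. So $\ell$ is finite and continuous, and $\chi_k=\langle\ell-k\rangle$.

Let $n_k$ be the least nonnegative element of $D_k$. Where $\ell<k+1$, no coordinate of $w_k$ lies in $n_k+Q^k\Z$. There the vector $\lfloor Q^{-k}(w_k-n_k)\rfloor$ is locally constant and within $4$ of $u_0$. Dividing by $4\cdot3^7$ gives $a_k$, as well as a locally constant approximation $\hat\tau_k$ of $\tau$ to within $3^{-7}$.

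\emph{Lipschitz bounds.} Let $p_j$ and $q_j$ be bounds for $\Lip u_j$ and $M^{2j-1}\Lip s_j$. Then $\Lip w_j\leq p_j+2Mq_j$, and we can take
\[
p_{j+1}=Q(p_j+2Mq_j),\qquad
q_{j+1}=\begin{cases}cMp_j&\text{where }\chi_j>0,\\ cM\max\{p_j,Mq_j\}&\text{in general.}\end{cases}
\]
The first case uses the local independence of $W$ from $t$. Put $G=\max\{c,3Q\}$. Then $\max\{p_j,q_j\}$ grows by a factor of at most $GM$ in the first case, and at most $GM^2$ in general. If $\ell\geq k-1$ at a point, then $\chi_j>0$ for all $j\leq k-2$ on a ball around it. By $\Pi^0_1$ induction on that ball,
\begin{equation}\label{eq:flat}
\Lip w_k\lesssim(GM)^k,\qquad\Lip s_k\lesssim(G/M)^k\qquad\text{where }\ell\geq k-1.
\end{equation}
Near a point with $k\leq\ell<k+1$, only $\chi_{k-1}$ and $\chi_k$ can vary. This gives the bound on $\Lip\ell$.

\emph{The maps.} On $S$ put $s_k'=s+(1-\dist(\tau,\I))(s_k-s)$, and consider
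\[
(1-\xi)A^{bk}(s_k',\tau)+\xi B^{bk}(s_k',\tau).
\]
For $g_k^*$ take $\xi=\langle3\tau-1\rangle$. For $g_k$ take $\xi=0$ if $\hat\tau_k<1/2$, and $\xi=1$ otherwise. The two choices agree unless $1/3<\tau<2/3$. On $\partial S$, all these maps equal one fixed map $\partial S\to\partial\I^2$: it is $A_0$ on the left side, $B_0$ on the right side, and constant on the other two sides. This map has degree one, so it extends to a Lipschitz map from the collar $\I^2\setminus S$ into $\partial\I^2$ that is the identity on $\partial\I^2$. Use this extension for all $g_k$ and $g_k^*$.

Now (2) holds. By Lemma \ref{lem:peano}, $|g_j-g_k^*|\lesssim M^{-k}+M^k|s_j-s_k|$, which gives (3). Where $0\leq\tau\leq1$, the Lipschitz constants on $S$ are $\lesssim1+M^k\Lip s_k$. On the rest of $S$ the maps are $A_0(s_k')$ or $B_0(s_k')$, and the constants are $\lesssim1+\Lip s_k$. So (4) follows from \eqref{eq:flat}.
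\end{proof}

\subsection{Lifting off a two-dimensional complex}

Let $K_j$ be the set of points of $\R^4$ with at least two coordinates in $\Lambda_j$. The distance $\delta_j(y)$ from $y$ to $K_j$ is the second smallest of the four numbers $\dist(y_i,\Lambda_j)$. A \emph{gauge} is a $1$-Lipschitz function $e\colon\R^4\to\I$ given by a function $\mathbb{Q}^4\to\mathbb{Q}$. Put
\[
K(e)=\{y:e(y)>0,\text{ and }y\in K_j\text{ whenever }3^{-j}<e(y)\}.
\]

\begin{Lemma}[$\RCA+\neg\WKL$]\label{lem:lift}
Given a gauge $e$ and rationals $\alpha,\eta\in(0,1)$, one can effectively find a gauge $e'$ and a map $\Phi(y,t)=y+\Psi(y,t)$ from $\R^4\times\I$ to $\R^4$ such that:
\begin{enumerate}
\item[(a)] $|\Psi(y,t)|\leq\eta e(y)$ and $|\Psi(z)-\Psi(z')|\leq\eta|z-z'|^\alpha$.
\item[(b)] If $y\in K(e)$, then $\Phi(y,t)\in K(e')$ and $e'(\Phi(y,t))\leq e(y)$.
\item[(c)] If $y,y'\in K(e)$, then
\[
|\Phi(y,0)-\Phi(y',1)|\geq\max\{e'(\Phi(y,0)),e'(\Phi(y',1))\}.
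\]
\end{enumerate}
For rational $y$, the value $e'(y)$ is a primitive recursive function of $y,e(y),\alpha,\eta$.
\end{Lemma}

\begin{proof}
Put $\beta=(1+\alpha)/2$ and choose $M$ with $(GM)^\beta\leq M$. Put $\gamma=1/(9M)$ and $\varepsilon=\gamma/3$; both are powers of $3$. An integer $N\geq10$ will be chosen in Claim \ref{cl:holder}. Our implied constants depend on neither $N$ nor $e$.

Let $\lambda(y)=3^{-N}e(y)$, and where $e>0$ let $\nu=-\log_3\lambda$. Then $\Lip\nu\lesssim1/\lambda$, and
\begin{equation}\label{eq:slow}
|y-y'|\leq e(y)/10\quad\Longrightarrow\quad|\nu(y)-\nu(y')|<0.1.
\end{equation}
Define
\[
\Delta(y)=\inf_{j\geq 0}\max\{\delta_j(y),\,27\lambda(y)-3^{-j}\},\qquad e'=\gamma\Delta,\qquad U=\{\Delta<3^{-4}\lambda\}.
\]
Where $\lambda=0$ the infimum is $0$. Elsewhere the terms increase once $2\cdot3^{-j}\leq27\lambda$, so it is a finite minimum. Thus $e'$ is a gauge. Note that $\Delta\leq\delta_j$ for $j\leq\nu-3$. Taking $j=\lfloor\nu-3\rfloor$, we see that $\Delta=0$ on $K(e)$, so $K(e)\subseteq U$.

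\emph{Step 1: collapsing $U$ onto squares.} Let $\kappa_j\colon\R\to\R$ collapse the closed interval of radius $3^{-j-1}$ around each point of $\Lambda_j$ to that point, and be linear in between. For $y\in U$ put
\[
\bar y_i=\sum_j\big\langle1-|\nu(y)+2-j|\big\rangle\,\kappa_j(y_i).
\]
This is a convex combination over $\nu+1<j<\nu+3$. So $|\bar y-y|\leq\lambda$ and $\Lip\bar y\lesssim1$. For $j\leq\nu+1$, the number $\bar y_i$ lies in every closed interval with endpoints in $\Lambda_j$ that contains $y_i$, and
\begin{equation}\label{eq:collapse}
a\in\Lambda_j,\quad|y_i-a|\leq3^{-4}\lambda\quad\Longrightarrow\quad\bar y_i=a.
\end{equation}
By the definition of $U$, some $j<\nu(y)-2$ has $\delta_j(y)<3^{-4}\lambda$. Hence $\bar y\in K_j$ for some $j<\nu(\bar y)$.

A \emph{square of rank $j$} is a two-dimensional face of the cubical grid with vertex set $\Lambda_j^4$. Call it \emph{fine} if $9\cdot3^{-j}\leq\lambda$ at its centre. Let $\mathcal F$ consist of the fine squares that lie in a square of the preceding rank, but in no fine square of smaller rank. By \eqref{eq:slow}, we have $\nu<j-1.9$ on a fine square of rank $j$, and also $\nu>j-3.1$ if it belongs to $\mathcal F$. Thus $\mathcal F$ is locally finite on $\{e>0\}$. Each $\bar y$ lies in a member of $\mathcal F$: start from a square of rank less than $\nu(\bar y)$ containing it, and subdivide until a fine square is reached.

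Distinct members of $\mathcal F$ meet only along their boundaries. Indeed, suppose $F'$ contains an interior point of $F$, and $F$ has rank $j$. Then $F'$ has rank at most $j+1$, so its two fixed coordinates lie in $\Lambda_j$. An interior point of $F$ has exactly two coordinates in $\Lambda_j$. So the squares are coplanar, hence nested, hence equal.

\emph{Step 2: applying Lemma \ref{lem:walls}.} Let $u(y,t)\in\R^{18}$ list $\nu(y)$, $t$, and the sixteen numbers
\[
v_{i,h}(y)=\sum_{j\equiv h\ (\mathrm{mod}\ 4)}\big\langle2-|\nu(y)-j|\big\rangle\,\|3^jy_i\|\qquad(1\leq i\leq4,\ h\in\Z/4).
\]
Then $\Lip u\lesssim1/\lambda$, and $v_{i,j\bmod4}=\|3^jy_i\|$ when $|j-\nu|<1$.

Take $F\in\mathcal F$ containing $\bar y$, identify it with $\I^2$ by scaling and translation, and evaluate the maps of Lemma \ref{lem:walls} at $(\bar y,u(y,t))$. By part (2) of that lemma, the result does not depend on $F$. We now regard $\ell,a_k,g_k,g_k^*$ as functions of $(y,t)\in U\times\I$, with $g_k$ and $g_k^*$ taking values in $F$. The rank of $F$ lies between $\nu(y)+1$ and $\nu(y)+4$. Therefore, in the ranges given by the lemma,
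\begin{equation}\label{eq:scaled}
|g_j-g_k^*|\lesssim\lambda M^{-k},\qquad\Lip g_k,\Lip g_k^*\lesssim G^k,\qquad\Lip\ell\lesssim(GM)^k/\lambda.
\end{equation}

\emph{Step 3: the lifts.} On $\{\ell<k+1\}$ we read the following locally constant data from $a_k$. Round the approximation of $\nu$ to an integer $j$, so that $|j-\nu|<1$. Put $R=3^{-j-1}M^{-k}$. Let $\sigma=1$ if the approximation of $t$ is less than $1/2$, and $\sigma=-1$ otherwise. For $1\leq i\leq4$ define $L_{k,i}\colon\R\to\R$ as follows.
\begin{itemize}
\item Suppose the approximation of $\|3^jy_i\|$ is at most $3^{-6}$. Then $y_i$ is within $3^{-j-5}<3^{-4}\lambda$ of a unique $a\in\Lambda_j$. Put $J=\{a\}$, and let $L_{k,i}$ be the constant $a+\sigma\varepsilon R$.
\item Otherwise $y_i$ is interior to an interval $J=[a,a']$ between consecutive points of $\Lambda_j$. Let $L_{k,i}$ be the nearest point retraction onto $[a+R,a'-R]$.
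\end{itemize}
The $1$-Lipschitz map $L_{k,i}$ is locally independent of $(y,t)$, and it moves points of $J$ by at most $R$. By Step 1, $\bar y_i\in J$. Moreover, \emph{the $i$th coordinate of every $g_{k'}$ defined at $(y,t)$ lies in $J$}. For if $\bar y\in\partial F$, then $g_{k'}=\bar y$. Otherwise the whole $i$th projection of $F$ lies in $J$, because $F$ has rank greater than $j$.

Where $k\leq\ell<k+1$, put $\xi_i=\langle10(\ell-k)-i\rangle$ for $0\leq i\leq4$, and define $\Theta=(\Theta_1,\dots,\Theta_4)$ by
\begin{equation}\label{eq:theta}
p=(1-\xi_0)g_k+\xi_0g_{k+1},\qquad
\Theta_i=(1-\xi_i)L_{k,i}(p_i)+\xi_iL_{k+1,i}(p_i).
\end{equation}
Thus we first change the base map, and then change the lift one coordinate at a time. All changes are complete when $\ell=k+1/2$. So the formulas for consecutive $k$ match, and $\Theta$ is continuous on $U\times\I$. The definition of the lifts gives $|\Theta-y|\leq3\lambda$.

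Finally, put $\zeta=\langle1-3^5\Delta/\lambda\rangle$. Let $\Psi=\zeta\cdot(\Theta-y)$ over $U$, and $\Psi=0$ elsewhere. Over $K(e)$ we have $\Phi=\Theta$.

\begin{Claim}\label{cl:holder}
If $N$ is large enough, then (a) holds.
\end{Claim}

\begin{proof}
In \eqref{eq:theta}, each interpolation is between values at distance $\lesssim\lambda M^{-k}$. By \eqref{eq:scaled}, it follows that $\Lip\Theta\lesssim G^k$ where $\ell\leq k+1$. Also $|\Theta-g_k^*|\lesssim\lambda M^{-k}$ where $\ell\geq k$. Hence
\[
\Theta^{(k)}=(1-\langle\ell-k\rangle)\Theta+\langle\ell-k\rangle g_k^*
\]
satisfies $\Lip\Theta^{(k)}\lesssim G^k$ and $|\Theta^{(k)}-\Theta|\lesssim\lambda M^{-k}$ on all of $U\times\I$.

Define $\Psi^{(k)}$ from $\Theta^{(k)}$ as $\Psi$ was defined from $\Theta$. We have $\Lip\Psi^{(k)}\lesssim G^k$ at every point. Over $U$, this follows from $\Lip\zeta\lesssim1/\lambda$ and $|\Theta^{(k)}-y|\lesssim\lambda$. Near any other point with $e>0$, the map vanishes. Where $e=0$, it follows from $|\Psi^{(k)}|\lesssim\lambda$. So $\Psi^{(k)}$ is globally Lipschitz with constant $\lesssim G^k$, and
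\[
|\Psi(z)-\Psi(z')|\lesssim G^k|z-z'|+M^{-k}\qquad\text{for every }k.
\]
If $(GM)^{-k-1}<|z-z'|\leq(GM)^{-k}$, the right side is $\lesssim M^{-k}\lesssim|z-z'|^\beta$. Since also $|\Psi|\leq3^{1-N}e$, for all $z,z'$ we obtain
\[
|\Psi(z)-\Psi(z')|\lesssim\min\{3^{-N},|z-z'|^\beta\}\leq3^{-N(1-\alpha/\beta)}|z-z'|^\alpha.
\]
A suitable $N$ is thus given explicitly by $\alpha$ and $\eta$.
\end{proof}

Now fix $z=(y,t)$ with $y\in K(e)$ and $k\leq\ell(z)<k+1$, and put $r=\lambda(y)M^{-k}$. Both values of $R$ occurring in \eqref{eq:theta} lie in $[\gamma r,r]$. Call a coordinate $i\geq1$ \emph{moving} if $0<\xi_i<1$. At most one coordinate is moving.

Let $q$ be any integer with $\nu(y)-5<q<\nu(y)-1$. Then $3r<3^{-q}<e(y)$, so at least two coordinates of $y$ lie in $\Lambda_q$. Call these coordinates \emph{pinned}. Both lattices $\Lambda_j$ used in \eqref{eq:theta} contain $\Lambda_q$. The definition of the lifts therefore gives:
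\begin{enumerate}
\item[(P)] If $i$ is pinned, then $|\Phi_i(z)-y_i|\leq\varepsilon r$. The difference $\Phi_i(z)-y_i$ is positive if $t=0$, and negative if $t=1$.
\item[(N)] If $i$ is not moving, then either $\dist(\Phi_i(z),\Lambda_q)\geq\gamma r$, or $\Phi_i(z)\in\Lambda_q+\sigma[\varepsilon\gamma r,\varepsilon r]$ for a sign $\sigma$. This sign is $1$ if $t=0$, and $-1$ if $t=1$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:height}
\varepsilon\gamma r\leq\delta_q(\Phi(z))\leq\varepsilon r.
\end{equation}

\begin{Claim}\label{cl:gauge}
We have $0<e'(\Phi(z))\leq\varepsilon\gamma r$, and (b) holds.
\end{Claim}

\begin{proof}
By \eqref{eq:slow}, we may take $q=\lfloor\nu(\Phi(z))-3\rfloor$ in \eqref{eq:height}. This gives $\Delta(\Phi(z))\leq\varepsilon r$. Next let $q$ be the largest integer below $\nu(y)-1$. For $j\leq q$ we have $\delta_j(\Phi(z))\geq\varepsilon\gamma r$, and for $j>q$ we have $27\lambda(\Phi(z))-3^{-j}\geq\lambda(y)$. So $\Delta(\Phi(z))>0$.

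For (b), it remains to find two coordinates of $\Phi(z)$ in a lattice $\Lambda_h$ with $3^{-h}\geq\varepsilon\gamma r$. If $\xi_0<1$, the pinned coordinates have the form $y_i+\sigma\varepsilon R$, and so are multiples of $\varepsilon R$. If $\xi_0=1$, then $p=g_{k+1}$ lies in the grid $\Gamma_{b(k+1)}$ of $F$. So \emph{three} of its coordinates lie in a lattice of mesh at least $r/(81M)\geq\varepsilon\gamma r$. Two of these are not moving, and the relevant lift sends each of them to itself or to a multiple of $\varepsilon R$. All these meshes are powers of $3$, so we may take the smallest.
\end{proof}

\begin{Claim}
Condition (c) holds.
\end{Claim}

\begin{proof}
Let $z=(y,0)$ and $z'=(y',1)$, with associated numbers $r$ and $r'$. By Claim \ref{cl:gauge}, it suffices to show that $|\Phi(z)-\Phi(z')|\geq\varepsilon\gamma\max\{r,r'\}$. If $|y-y'|\geq\max\{e(y),e(y')\}/10$, this follows from $|\Psi|\leq3^{-9}e$.

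Otherwise, by \eqref{eq:slow}, one integer $q$ serves for both points. Suppose $r\leq r'$; the other case is symmetric. Choose a coordinate $i$ that is pinned for $z$ and not moving for $z'$. By (P), $\Phi_i(z)\in\Lambda_q+[0,\varepsilon r']$. By (N), $\Phi_i(z')$ either lies in $\Lambda_q-[\varepsilon\gamma r',\varepsilon r']$, or is at distance at least $\gamma r'=3\varepsilon r'$ from $\Lambda_q$. As the mesh of $\Lambda_q$ exceeds $3r'$, in both cases $|\Phi_i(z)-\Phi_i(z')|\geq\varepsilon\gamma r'$.
\end{proof}

This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}

\begin{proof}
Let $(t_k)$ list the functions $x\mapsto\langle d(x,a)/q-1\rangle$, where $a$ ranges over the countable dense set of $X$ and $q$ over the positive rationals. Let $C_k\geq1$ be a rational Lipschitz constant for $t_k$. Put
\[
\alpha_k=1-(1-\alpha)2^{-k-1},\qquad\beta_k=\prod_{i<k}\alpha_i\geq\alpha,\qquad\eta_k=2^{-k-3}/C_k.
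\]
Start with $e_0=1$, and apply Lemma \ref{lem:lift} to $(e_k,\alpha_k,\eta_k)$ to obtain $e_{k+1}$ and $\Phi_k$. The gauges exist by primitive recursion, and the $\Phi_k$ are given uniformly with moduli. So we can define
\[
f_0=0,\qquad f_{k+1}(x)=\Phi_k(f_k(x),t_k(x)),\qquad r_k(x)=e_k(f_k(x)).
\]
For fixed $x$, induction using (b) gives $f_k(x)\in K(e_k)$ and $0<r_{k+1}(x)\leq r_k(x)$. By (a), $|f_{k+1}-f_k|\leq2^{-k-3}r_k$. Hence the uniform limit $f$ exists, and $|f-f_k|\leq r_k/4$.

Fix $x,x'$ and put $h=\min\{1,d(x,x')\}$. By induction, $|f_k(x)-f_k(x')|\leq(1-2^{-k})h^{\beta_k}$, since by (a) the next step adds at most
\[
\eta_k(C_kh^{\beta_k})^{\alpha_k}\leq2^{-k-1}h^{\beta_{k+1}}.
\]
This proves the H\"older bound.

Let $t_k$ correspond to $(a,q)$. Condition (c) and the bound on $|f-f_{k+1}|$ give
\begin{equation}\label{eq:sep}
d(x,a)\leq q,\ \ d(x',a)\geq2q\quad\Longrightarrow\quad|f(x)-f(x')|\geq r_{k+1}(x)/2.
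\end{equation}
We code the inverse as follows. For each $x$ in the dense set with $d(x,a)<q$, declare that every rational ball formally included in $B(f(x),r_{k+1}(x)/4)$ is sent into $\overline B(a,2q)$. This is a $\Sigma^0_1$ condition. If two of the source balls meet, then their target balls meet, by \eqref{eq:sep} applied with the larger radius. So the declarations are consistent.

Now let $x'\in X$ and $q$ be given, and choose $a$ with $d(x',a)<q$. Since $r_{k+1}$ is continuous and positive at $x'$, any $x$ close enough to $x'$ yields a source ball containing $f(x')$. Thus the coded function is defined at $f(x')$, and its value is $x'$.
\end{proof}

\section{Invariance of dimension in $\RCA$}

We now prove Theorem \ref{thm:positive}. A \emph{box} is a closed axis-parallel box with rational vertices, and $|Q|$ denotes its volume in its own dimension. Two sets are \emph{apart} if the distance between them is positive. For images of boxes under maps with a modulus, this is a $\Sigma^0_1$ condition.

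\subsection{Lipschitz maps}

Let $Q$ be a $d$-dimensional box, let $g\colon Q\to\R^d$ have a modulus, and let $y$ be apart from $g[\partial Q]$. The degree $\deg(g,Q,y)\in\Z/2$ counts the preimages of a generic point near $y$ under a close rational piecewise linear approximation of $g$. Its usual properties reduce to finite combinatorics.

\begin{Fact}[$\RCA$]\label{fact:degree}
The degree is invariant under homotopies with a modulus that keep $y$ apart from the image of the boundary. It is additive over subdivisions when all terms are defined, and it is $0$ if $y$ is apart from $g[Q]$.

Moreover, let $Z=Q\times J$ for an interval $J$, and let $(g,h)\colon Z\to\R^d\times\R$ have a modulus. Subdivide the two ends of $Z$ into boxes $R$. Suppose $y$ is apart from $g[\partial Q\times J]$ and from every $g[\partial R]$. Suppose also that, for each $R$, either $y$ is apart from $g[R]$ or $c$ is apart from $h[R]$. Then
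\[
\deg((g,h),Z,(y,c))=\sum_{R:\ h<c\text{ on }R}\deg(g,R,y).
\]
\end{Fact}

The last formula holds because, for a generic approximation, the preimage of the ray $\{y\}\times(-\infty,c]$ is a finite union of arcs and circles. It therefore has an even number of endpoints.

\begin{proof}[Proof of Theorem \ref{thm:positive}(a)]
Suppose $f\colon\I^m\to\R^n$ is a Lipschitz injection and $m>n$. An \emph{essential triple of dimension $d$} is a triple $(Q,g,W)$ in which $Q\subseteq\I^m$ is a $d$-dimensional box, $g$ consists of $d$ coordinates of $f$, and $W\subseteq\R^d$ is a rational cube, apart from $g[\partial Q]$, on which the degree is $1$. This is a $\Sigma^0_1$ property. Such triples exist for $d=1$, by injectivity. Let $d\leq n$ be the largest dimension in which they exist.

\emph{An almost extremal triple.} For a finite union $S$ of $d$-dimensional boxes, write $V(S,W)<c$ if there is a finite union of boxes $P\subseteq S$ such that $|P|<c$ and $W$ is apart from $g[S\setminus P]$. This too is $\Sigma^0_1$.

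For an essential triple and such a $P\subseteq Q$, every point of $W$ is at distance zero from $g[P]$. Cutting $P$ into small cubes and using the Lipschitz bound gives $|W|\leq C|P|$, where $C$ depends only on $f$ and $d$. By the $\Sigma^0_1$ least number principle, there is therefore a rational $\theta>0$ with these properties: no essential triple of dimension $d$ has $V(Q,W)<\theta|W|$, but some such triple has $V(Q,W)<\frac54\theta|W|$. Fix one of the latter.

Since $d<m$, we can translate $Q$ slightly in a new coordinate direction to obtain $Q'\subseteq\I^m$. Let $Z$ be the box swept out. For a small enough translation, $W$ is apart from the image of the side of $Z$, and $V(Q',W)<\frac54\theta|W|$. So $(Q',g,W)$ is essential, and $S=Q\cup Q'$ satisfies $V(S,W)<3\theta|W|$. Let $\mathcal Q_k$ be the subdivision of $S$ into $2\cdot2^{kd}$ congruent boxes.

\emph{Choosing a value.} We construct nested rational cubes $W=W_0\supseteq W_1\supseteq\cdots$ and integers $k_1<k_2<\cdots$. For $i\geq1$ we require that $W_i$ have diameter at most $2^{-i}$, and that:
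\begin{enumerate}
\item[(i)] $V(S,W_i)<3\theta|W_i|$;
\item[(ii)] $W_i$ is apart from $g[\partial R]$ for all $R\in\mathcal Q_{k_i}$;
\item[(iii)] $W_i$ is apart from $g[R]$ for all but at most $2^{k_i}/i$ of the boxes $R\in\mathcal Q_{k_i}$.
\end{enumerate}
These conditions are $\Sigma^0_1$, so it suffices to show that a next choice always exists.

Let $P$ witness (i) for $W_{i-1}$. For $R\in\mathcal Q_k$, enclose $g[R]$, with a margin, in a rational cube of side $O(2^{-k})$. The total volume of these cubes is bounded independently of $k$. So the points lying in more than $2^k/i$ of them form a set of volume $O(i2^{-k})$, which is small for large $k$. Once $k$ is fixed, the sets $g[\partial R]$ can be enclosed, with a margin, in finitely many cubes of arbitrarily small total volume.

Hence $W_{i-1}$ contains finitely many disjoint small cubes satisfying (ii) and (iii), whose total volume exceeds $|P|/(3\theta)$. Cut $P$ so finely that the image of each piece is apart from all but at most one of these cubes. By averaging, one of the cubes satisfies (i).

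\emph{Locating two preimages.} Let $y$ be the common point of the $W_i$. By (i) and the choice of $\theta$, at most two boxes of $\mathcal Q_{k_i}$ have degree $1$ at $y$. By additivity there is exactly one in $Q$ and one in $Q'$, and these boxes are nested as $i$ increases. They converge to points $a\in Q$ and $b\in Q'$ with $g(a)=g(b)=y$.

By injectivity, some further coordinate $h$ of $f$ has $h(a)\neq h(b)$. The $h$-images of the exceptional boxes in (iii) are covered by intervals of total length $O(1/i)$. So for large $i$, some rational $c$ between $h(a)$ and $h(b)$ is apart from all these images. Exactly one of the two boxes of degree $1$ has $h<c$. By Fact \ref{fact:degree}, $\deg((g,h),Z,(y,c))=1$. This gives an essential triple of dimension $d+1$, a contradiction.
\end{proof}

\subsection{Maps into the plane}

We use the Kronrod--Reeb tree. If $v$ is a rational piecewise linear function on a rectangle, then collapsing each component of each level set of $v$ to a point yields a finite tree. This is again a fact of finite combinatorics.

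\begin{proof}[Proof of Theorem \ref{thm:positive}(b)]
Suppose $f=(u,w)\colon\I^3\to\R^2$ is injective and has a modulus. Say that a two-dimensional box $Q$ \emph{surrounds} a rational square $W$ if some closed rational polygon in $Q$ has an image that is apart from $W$ and has odd winding number about it. In that case, every point of $W$ is at distance zero from $f[Q]$.

\begin{Claim}
Every two-dimensional box $Q\subseteq\I^3$ surrounds some square.
\end{Claim}

\begin{proof}
We may assume that $u$ differs at the two ends of the bottom edge. Call a pair of rational segments, $aa'$ in the top edge and $bb'$ in the bottom edge, \emph{good} if there are rational polygonal paths in $Q$, namely $P$ from $a$ to $b$ and $P'$ from $a'$ to $b'$, with $\sup u[P]<\inf u[P']$. After reducing the height of $Q$, its vertical sides witness a good pair.

Given a good pair, let $\gamma>0$ be a rational below the gap. Approximate $u$ within $\gamma/100$ by a rational piecewise linear $v$, and let $\pi$ be the quotient map onto the tree of $v$. Along the arc $J$ joining the disjoint subtrees $\pi[P]$ and $\pi[P']$, the net increase of $v$ is at least $0.98\gamma$. Project the $\pi$-images of the midpoints of $aa'$ and $bb'$ onto $J$. This cuts $J$ into at most three arcs, and on one of them, $J'$, the net increase exceeds $\gamma/4$.

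Each of the two segments has a half whose $\pi$-image contains $J'$. In these halves choose preimages of the two ends of $J'$, and join corresponding preimages inside the fibres of $\pi$. We obtain a good pair of subsegments of at most half the length.

Goodness is $\Sigma^0_1$, so we can iterate. The segments shrink to distinct points $a_\infty$ and $b_\infty$. Since $u(a)<u(b')$ and $u(b)<u(a')$ at each stage, $u(a_\infty)=u(b_\infty)$. Hence $w(a_\infty)\neq w(b_\infty)$. At a late stage, a horizontal line separates the images of the two segments, and a vertical line separates the images of $P$ and $P'$, both with a margin. The image of the resulting closed polygon winds once around the intersection of these lines.
\end{proof}

Let $Q_0$ surround $W_0$. Some rational point of $Q_0$ is mapped into the interior of $W_0$. Near it, choose a two-dimensional box $Q_1$, disjoint from $Q_0$, with $f[Q_1]\subseteq W_0$.

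Suppose that $Q_k$ surrounds $W_k$ and $f[Q_{k+1}]\subseteq W_k$. By the claim, $Q_{k+1}$ surrounds some $W_{k+1}$, and necessarily $W_{k+1}\subseteq W_k$. So we can find a two-dimensional box $Q_{k+2}\subseteq Q_k$, of diameter at most $2^{-k}$, whose image lies inside $W_{k+1}$ with a margin. All these choices are $\Sigma^0_1$ searches. The even and the odd boxes converge to distinct points. These points have the same image, because $f[Q_{k+1}]$ is at distance zero from $f[Q_k]$ for every $k$. This contradicts injectivity.
\end{proof}

\end{document}
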